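\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\arctanh}{arctanh}

\title[Concavity of the Phylogenetic Likelihood]{Concavity of the Phylogenetic Likelihood up to the Reconstruction Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clancy, Lyu and Roch \cite{CLR1} showed that if all edges of a phylogenetic tree are sufficiently short, then the expected log-likelihood of the two-state symmetric model is strongly concave on a box around the true edge parameters whose size does not depend on the tree. We determine when this conclusion holds: for parameters bounded away from $0$ and $1$, it is equivalent to uniform reconstructibility of ancestral states. In particular it holds all the way to the Kesten--Stigum threshold, and fails there. For a tree with $n$ leaves the empirical log-likelihood has the same property given $O(n\log n)$ samples, and no smaller power of $n$ suffices throughout the regime.
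\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $T=(V,E)$ be a finite tree with $n\ge3$ leaves whose other vertices all have degree $3$. For $\theta\in(0,1)^E$, the Cavender--Farris--Neyman (CFN) model $\PP_\theta$ is the law of spins $\sigma\in\{\pm1\}^V$ which is invariant under $\sigma\mapsto-\sigma$ and for which the variables
\[ \xi_e=\sigma_x\sigma_y,\qquad e=xy\in E, \]
are independent with means $\theta_e$. Only the vector $Y$ of spins at the leaves is observed, and we denote its probability mass function by $p_\theta$. We fix a true parameter $\theta^*$, to which $\PP$, $\EE$ and the $L^2$ norm $\|\cdot\|_2$ refer. Given independent copies $Y^{(1)},\dots,Y^{(m)}$ of $Y$, the expected and empirical log-likelihoods are
\[ \ell(\theta)=\EE\log p_\theta(Y),\qquad \ell_m(\theta)=\frac1m\sum_{i=1}^m\log p_\theta(Y^{(i)}). \]
We study them on boxes $B_\delta=\{\theta\in(0,1)^E:\|\theta-\theta^*\|_\infty\le\delta\}$.

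Since the work of Felsenstein \cite{Fel}, the branch lengths $-\log\theta^*_e$ have usually been estimated by applying an ascent method to $\ell_m$. This function is not concave and can have several maxima \cite{Steel}, and it is a long-standing problem to find conditions under which such methods succeed; see \cite{CLR1,CLR2}. The first guarantees are due to Clancy, Lyu and Roch. Using their work with Sly \cite{CLRS}, they proved that if all flip probabilities $(1-\theta_e^*)/2$ are of order $\varepsilon$, with $\varepsilon$ sufficiently small, then $\ell$ is strongly concave on a box of size of order $\varepsilon$, whatever the tree \cite{CLR1}. They deduced the same for $\ell_m$ when $m\gtrsim(C/\varepsilon)^{\operatorname{diam}T+8}$ \cite{CLR2}. These results apply deep inside the regime in which ancestral spins can be reconstructed from the leaves, and leave open what happens in the rest of it.

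Here we show that reconstruction is exactly the property which matters. For an edge $xy$, the \emph{clade} $T_{x\to y}$ is the component of $x$ in $T-xy$, rooted at $x$. Its \emph{message} is
\[ Z_{x\to y}(\theta)=\EE_\theta[\sigma_x\mid\text{the spins at the leaves of $T$ lying in }T_{x\to y}]. \]
For $0<a\le b<1$ and $0<q\le 1$, we call $(T,\theta^*)$ \emph{$(a,b,q)$-reconstructible} if
\[ \theta^*\in[a,b]^E\qquad\text{and}\qquad \EE Z_{x\to y}(\theta^*)^2\ge q\ \text{ for every clade.} \]

\begin{thm}\label{thm:main}
There are $\delta,c,C>0$, depending only on $a,b,q$, such that if $(T,\theta^*)$ is $(a,b,q)$-reconstructible then
\begin{equation}\label{eq:main}
-CI\preceq\nabla^2\ell(\theta)\preceq-cI\qquad\text{for all }\theta\in B_\delta .
\end{equation}
Conversely, if $\theta^*\in[a,b]^E$ and $\nabla^2\ell(\theta^*)\preceq-cI$ for some $c>0$, then $(T,\theta^*)$ is $(a,b,c(1-b^2))$-reconstructible.
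\end{thm}

In terms of the edge parameters alone, the transition is at the Kesten--Stigum threshold \cite{KS,BRZ,EKPS}:

\begin{cor}\label{cor:KS}
Let $0<a\le b<1$. There exist $\delta,c,C>0$ such that \eqref{eq:main} holds for every $T$ and every $\theta^*\in[a,b]^E$ if and only if $2a^2>1$.
\end{cor}

The main step of the proof is to show that messages computed with the wrong parameters are close to the right ones. It extends the insensitivity established for short edges in \cite{CLRS} to the whole regime.

\begin{thm}\label{thm:sens}
There is $C=C(a,b,q)$ such that if $(T,\theta^*)$ is $(a,b,q)$-reconstructible then
\[ \|Z_{x\to y}(\theta)-Z_{x\to y}(\theta^*)\|_2\le C\|\theta-\theta^*\|_\infty \]
for every clade and every $\theta\in(0,1)^E$.
\end{thm}

To see the difficulty, suppose that every edge has parameter $\vartheta$. When messages are weak, errors at depth $k$ can add up at the root to $(2\vartheta)^k$ times their size. Even independent errors have their variance multiplied by $(2\vartheta^2)^k$, which grows precisely when reconstruction is possible. So the decay has to come from the nonlinearity of the recursion for the messages, and near the threshold there is almost none to spare. Moreover, the errors caused by a wrong parameter are biased rather than independent.

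For finitely many samples we obtain the following. We write $|\cdot|$ for the Euclidean norm.

\begin{thm}\label{thm:sample}
Let $(T,\theta^*)$ be $(a,b,q)$-reconstructible. The constants in Theorem \ref{thm:main} can be chosen, together with $C'=C'(a,b,q)$, so that for $t\ge1$ and $m\ge C'(n\log n+t)$ the following holds with probability at least $1-e^{-t}$: we have
\[ -2CI\preceq\nabla^2\ell_m(\theta)\preceq-\tfrac c2I\qquad\text{for all }\theta\in B_\delta, \]
and the unique maximizer $\hat\theta$ of $\ell_m$ on $B_\delta$ satisfies $|\hat\theta-\theta^*|\le C'\sqrt{(n+t)/m}$.
\end{thm}

On this event, projected gradient ascent on any closed box in $B_\delta$ containing $\hat\theta$ converges to $\hat\theta$ at a geometric rate which does not depend on the tree.

It is suggested in \cite{CLR1} that, for short edges, a number of samples logarithmic in $n$ should be enough. Our last result shows that this cannot be so in the whole regime, and that the power of $n$ in Theorem \ref{thm:sample} is optimal. The \emph{balanced tree} with $n=2^{h+1}$ leaves consists of two complete binary trees of height $h$ with their roots joined by an edge.

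\begin{thm}\label{thm:lower}
For every $\varepsilon\in(0,1)$ there is $\vartheta\in(1/\sqrt2,1)$ with the following property. Let $T$ be the balanced tree with $n$ leaves, let $\theta^*\equiv\vartheta$, and let $1\le m\le n^{1-\varepsilon}$. Then for all fixed $\delta,c>0$,
\[ \PP\big(\nabla^2\ell_m(\theta)\preceq-cI\text{ for all }\theta\in B_\delta\big)\to0\qquad\text{as }n\to\infty. \]
\end{thm}

\subsection{Directions for further work}
Our results say nothing about the landscape outside $B_\delta$. Is $\theta^*$ the only critical point of $\ell$ in $(0,1)^E$ throughout the Kesten--Stigum regime?

The bad parameter which we construct to prove Theorem \ref{thm:lower} is tailored to the data. An ascent method might never visit such a point, and so might succeed with far fewer than $n$ samples.

\subsection{Overview}
Section \ref{sec:lemmas} sets up the recursion for the messages and collects some lemmas. Theorem \ref{thm:sens} is proved in Section \ref{sec:sens}. Its two main ingredients are a family of weights which decays geometrically with depth (Proposition \ref{prop:decay}) and an inequality which bounds the effect of biased errors by the same weights (Proposition \ref{prop:odd}). Section \ref{sec:concave} contains the proofs of Theorem \ref{thm:main}, Corollary \ref{cor:KS} and Theorem \ref{thm:sample}, and Section \ref{sec:lower} that of Theorem \ref{thm:lower}. Section \ref{sec:compare} discusses related work.

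\section{Definitions and Lemmas}\label{sec:lemmas}

Unless we say otherwise, $(T,\theta^*)$ is $(a,b,q)$-reconstructible and $c,C$ are positive constants depending only on $a,b,q$, which may change from line to line. A subscript, as in $C_k$, records a further dependence. We put $\bar b=(1+b)/2$ and consider only parameters $\theta\in[a/2,\bar b]^E$.

\subsection{Tree notation}
Fix a clade with root $\rho$. For a vertex $v$ in it, $|v|$ is the distance from $\rho$ and $T_v$ is the subtree of descendants of $v$, which is again a clade. We write $Y_v$ for the leaf spins in $T_v$, and $Y^v$ for the other leaf spins of the fixed clade. The parameter of the edge from $v$ to its parent is $\theta_v$, and $\Theta_v$ is the product of the parameters on the path from $\rho$ to $v$. Put $Z_v=\EE_\theta[\sigma_v\mid Y_v]$ and $S_v=\theta_vZ_v$.

Under $\PP_\theta$, the law of $Y_v$ given $\sigma_v$ has density $1+\sigma_vZ_v$ with respect to its unconditional law. If $v$ has children $v_1,v_2$, it follows that
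\begin{equation}\label{eq:rec}
Z_v=S_{v_1}\oplus S_{v_2},\qquad\text{where }s\oplus t=\frac{s+t}{1+st},
\end{equation}
and that
\begin{equation}\label{eq:dens}
(Y_{v_1},Y_{v_2})\text{ has density }1+S_{v_1}S_{v_2}\text{ with respect to the product of its marginals.}
\end{equation}
These facts are standard; see \cite{BCMR}. At a leaf, $Z_v=\sigma_v$.

A function of $Y_v$ is \emph{odd} or \emph{even} according to its behavior under $Y_v\mapsto-Y_v$. Messages are odd, for every $\theta$. An even function of $Y_v$ depends only on the $\xi_e$ with $e$ in $T_v$. Hence \emph{even functions attached to disjoint subtrees are independent}.

Let $q_v=\EE Z_v(\theta^*)^2$ and $r_v=\EE S_v(\theta^*)^2$. The next lemma is one step of the electrical network bound of Evans, Kenyon, Peres and Schulman \cite{EKPS}, and does not use the lower bound $q$.

\begin{lem}\label{lem:parallel}
Let $\omega(s)=s/(1-s)$. If $v$ has children $v_1,v_2$ then $\omega(q_v)\ge\omega(r_{v_1})+\omega(r_{v_2})$.
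\end{lem}
\begin{proof}
Call the right side $w$. Given $\sigma_v$, the $S_{v_i}$ are independent with means $r_{v_i}\sigma_v$. So $X=\sum_iS_{v_i}/(1-r_{v_i})$ satisfies $\EE XZ_v=\EE X\sigma_v=w$ and $\EE X^2=w+w^2$. By Cauchy--Schwarz, $q_v\ge w/(1+w)$.
\end{proof}

\subsection{Dependence of a message on one input}
For $t\in[-1,1]$ let $M_v(t)$ be the value of $Z_\rho$ produced by \eqref{eq:rec} when $Z_v$ is replaced by $t$. Define the \emph{sensitivity} $J_v=M_v'(Z_v)$, an even function of the leaf spins. If $w\in T_v$ and $J_{v,w}$ is the sensitivity at $w$ computed in the clade $T_v$, the chain rule gives $J_w=J_vJ_{v,w}$.

\begin{lem}\label{lem:mobius}
There are functions $\beta_v,\chi_v$ of $\theta$ and $Y^v$, with $|\beta_v|\le\bar b$ and $0\le\chi_v\le\Theta_v$, such that
\[ M_v'(t)=\frac{\chi_v}{(1+\beta_vt)^2}. \]
In particular $\chi_v/4\le M'_v(t)\le C\chi_v$ on $[-1,1]$. Under $\PP_\theta$, the pair $(Y^v,Y_v)$ has density $1+\beta_vZ_v$ with respect to the product of its marginals.
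\end{lem}
\begin{proof}
Let $\alpha,\beta_v,\gamma$ be the $\PP_\theta$-conditional means of $\sigma_\rho,\sigma_v,\sigma_\rho\sigma_v$ given $Y^v$. Then $\beta_\rho=0$, and $|\beta_v|\le\theta_v$ for $v\ne\rho$. The density is obtained by averaging $1+\sigma_vZ_v$ over $\sigma_v$ given $Y^v$. Replacing $Z_v$ by $t$ amounts to replacing $Y_v$ by an observation with likelihood $1+t\sigma_v$, so Bayes' rule gives $M_v(t)=(\alpha+\gamma t)/(1+\beta_vt)$. This yields the formula, with $\chi_v=M_v'(0)$. In the coordinate $x=\arctanh t$, each step of the recursion has the form $x\mapsto\arctanh(\theta_u\tanh x)+\text{const}$, whose derivative lies in $[0,\theta_u]$. Hence $0\le M_v'(0)\le\Theta_v$.
\end{proof}

\subsection{Other lemmas}
If the second derivatives of a function $\Phi$ on a box are bounded by $A$, and $\mathbf e_v$ are the coordinate vectors, then changing one coordinate at a time shows that
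\begin{equation}\label{eq:expand}
\Big|\Phi(z+\Delta)-\Phi(z)-\sum_v\big(\Phi(z+\Delta_v\mathbf e_v)-\Phi(z)\big)\Big|\le A\sum_{v\ne w}|\Delta_v\Delta_w|.
\end{equation}

We will bound quadratic forms on a tree by sums of squares over ancestors. For constant weights and $u\equiv1$, the quantity $W_z$ in the next proof is the descendant generating function of Shriver, and the bound $\langle u,Ku\rangle\le\sum_zW_z^2$ appears in \cite[Section 2.3]{Shr}.

\begin{lem}\label{lem:kernel}
On a finite rooted tree with nonnegative edge weights, let $K(x,y)$ be the product of the weights on the path from $x$ to $y$. Write $z\le y$ if $z$ is an ancestor of $y$, allowing $z=y$. For $\mu\in(0,1)$ and a nonnegative vector $u$, put
\[ H_z=\sum_y\mu^{-d(z,y)}K(z,y)^2,\qquad p_z=\sum_{y\ge z}\mu^{d(z,y)}u_y^2 . \]
Then
\[ \sum_zp_z\le\frac{|u|^2}{1-\mu},\qquad\langle u,Ku\rangle\le\sum_zp_zH_z,\qquad|Ku|^2\le\frac1{1-\mu}\sum_zp_zH_z^2 . \]
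\end{lem}
\begin{proof}
The first bound holds because a vertex has at most one ancestor at each distance. Let $W_z=\sum_{y\ge z}K(z,y)u_y$, so that $W_z^2\le p_zH_z$. Sorting the vertices $y$ by their last common ancestor with $x$ gives $(Ku)_x\le\sum_{z\le x}K(z,x)W_z$. Hence $\langle u,Ku\rangle\le\sum_zW_z^2$. Also, by Cauchy--Schwarz,
\[ |Ku|^2\le\frac1{1-\mu}\sum_x\sum_{z\le x}\mu^{-d(z,x)}K(z,x)^2W_z^2\le\frac1{1-\mu}\sum_zH_zW_z^2.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:sens}}\label{sec:sens}

Until Section \ref{subsec:nonlinear}, everything is evaluated at $\theta=\theta^*$.

\subsection{Transfer operators}
For a symmetric random variable $S$ with $|S|\le b$ and a function $f$ on $[-1,1]$, let
\[ \cK_Sf(t)=\EE\Big[\frac{1-S^2}{1+St}\,f(t\oplus S)\Big]. \]
Let $\cP_\rho$ be the identity. If $v$ has parent $p$ and sibling $v'$, let
\[ \cP_vf(t)=\theta_v\,(\cK_{S_{v'}}\cP_pf)(\theta_vt). \]
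Then for every function $\Delta$ of $Y_v$,
\begin{equation}\label{eq:transfer}
\EE[f(Z_\rho)J_v\Delta]=\EE[\cP_vf(Z_v)\,\Delta].
\end{equation}
Indeed, $J_v=J_p\cdot\theta_v(1-S_{v'}^2)/(1+S_vS_{v'})^2$, and the second factor is a function of $Y_p$. So the identity for $v$ follows from the identity for $p$ and \eqref{eq:dens}.

Put $\psi_v=\cP_v1$ and $\tilde\psi_v=\cK_{S_{v'}}\psi_p$, so that $\psi_v(t)=\theta_v\tilde\psi_v(\theta_vt)$. The operator $\cK_S$ sends the function $1/(1+\beta t)$ to
\begin{equation}\label{eq:cauchy}
\EE\Big[\frac{1-S^2}{1+\beta S}\cdot\frac1{1+(\beta\oplus S)t}\Big].
\end{equation}
By induction, both $\psi_v$ and $\tilde\psi_v$ therefore have the form
\begin{equation}\label{eq:mixture}
\int\frac{\nu(d\beta)}{1+\beta t}=\int\frac{\nu(d\beta)}{1-\beta^2t^2}
\end{equation}
with $\nu$ a nonzero, finitely supported, symmetric positive measure on $(-1,1)$. In particular they are positive, even, and nondecreasing on $[0,1]$. For $\psi_v$ the measure is supported in $[-b,b]$, so that $\max\psi_v\le\min\psi_v/(1-b^2)$. For $\tilde\psi_v$ it satisfies
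\begin{equation}\label{eq:spread}
\int\beta^2\,d\nu\ge c\int d\nu,
\end{equation}
because for $|\beta|\le b$ the first factor in \eqref{eq:cauchy} is bounded above and below, and $\EE(\beta\oplus S_{v'})^2\ge\frac14\EE(\beta+S_{v'})^2\ge a^2q/4$.

\subsection{A decaying family of weights}
Define $\pi_v=\Theta_v\max_{[-1,1]}\psi_v$.

\begin{prop}\label{prop:decay}
There is $\lambda=\lambda(a,b,q)\in(0,1)$ such that $\sum_{|v|=k}\pi_v\le C\lambda^k$ for every clade and every $k\ge0$.
\end{prop}
\begin{proof}
For $v$ not a leaf, let
\[ N_v=\Theta_v\,\omega(q_v)\,\EE[(1-Z_v^2)\psi_v(Z_v)]. \]
Then $N_\rho=q_\rho\le1$, and $N_v\ge\Theta_vq_v\min\psi_v\ge c\pi_v$. If $v$ is a leaf with parent $p$ then $\pi_v\le\pi_p$, since $\cK_S1(t)=\EE[(1-S^2)/(1-S^2t^2)]\le1$. It is thus enough to prove that the sum of $N_v$ over the non-leaf children $v$ of any vertex $p$ is at most $\lambda N_p$.

Let $v$ be such a child. Put $U=Z_v^2$ and $\phi(u)=\tilde\psi_v(\theta_v\sqrt u)$, and set
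\[ A=\frac{\EE[(1-U)\phi(U)]}{\EE[1-U]},\qquad A'=\frac{\EE[(1-\theta_v^2U)\phi(U)]}{\EE[1-\theta_v^2U]}. \]
By definition $N_v=\Theta_pr_vA$. The identity $1-(s\oplus t)^2=(1-s^2)(1-t^2)/(1+st)^2$ and \eqref{eq:dens} give
\begin{equation}\label{eq:conserve}
(1-r_v)A'=\EE[(1-S_v^2)\tilde\psi_v(S_v)]=\EE[(1-Z_p^2)\psi_p(Z_p)].
\end{equation}

We claim that $A\le\lambda A'$. A direct calculation shows that
\[ A'-A=\frac{(1-\theta_v^2)\Cov(U,\phi(U))}{(1-q_v)(1-r_v)}. \]
By \eqref{eq:mixture} and \eqref{eq:spread}, on $[0,1]$ we have $\min\phi'\ge c\max\phi\ge cA'$. Hence $A'-A\ge cA'\Var U$. To bound the variance, let $v_1,v_2$ be the children of $v$ and condition on $|S_{v_1}|=s$ and $|S_{v_2}|=t$. By \eqref{eq:dens}, $U$ equals $(s\oplus\pm t)^2$ with probabilities $(1\pm st)/2$, and
\[ (s\oplus t)^2-(s\oplus-t)^2=\frac{4st(1-s^2)(1-t^2)}{(1-s^2t^2)^2}\ge4(1-b^2)^2st. \]
As $|S_{v_1}|$ and $|S_{v_2}|$ are independent, $\Var U\ge c\,r_{v_1}r_{v_2}\ge c$. This proves the claim.

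Combining the claim with \eqref{eq:conserve} gives $N_v\le\lambda N_p\,\omega(r_v)/\omega(q_p)$. Now sum over $v$ and apply Lemma \ref{lem:parallel}.
\end{proof}

\subsection{Odd functions}
For any $f$ we have $|\cP_vf|\le\psi_v\max|f|$. We show that for odd functions one gains a further factor $\Theta_v$.

\begin{prop}\label{prop:odd}
If $h$ is odd and $L$-Lipschitz on $[-1,1]$, then $|\cP_vh|\le2L\pi_v$ on $[-1,1]$.
\end{prop}
\begin{proof}
For a function $f$ on $(-1,1)$ put $\hat f(x)=f(\tanh x)/\cosh x$. If $h$ is odd and $\psi$ is even and positive, write $h\prec_\epsilon\psi$ when
\begin{equation}\label{eq:order}
|\hat h(x)-\hat h(y)|\le\epsilon\tanh\Big(\frac{|x-y|}2\Big)\big(\hat\psi(x)+\hat\psi(y)\big)\qquad\text{for all }x,y\in\RR.
\end{equation}
The case $y=-x$ says that
\begin{equation}\label{eq:pointwise}
|h(t)|\le\epsilon|t|\psi(t).
\end{equation}
So it suffices to show $\cP_vh\prec_{2L\Theta_v}\psi_v$. This follows by induction from the three statements below. We use throughout that
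\[ \tanh\frac{x-y}2=\frac{\sinh x-\sinh y}{\cosh x+\cosh y}. \]

(i) \emph{If $h$ is odd and $L$-Lipschitz then $h\prec_{2L}1$.} Substitute $\tanh x=\sin\alpha$ and $\tanh y=\sin\alpha'$, with $|\alpha|,|\alpha'|<\pi/2$. The right side of \eqref{eq:order} becomes $\epsilon|\sin(\alpha-\alpha')|$. The function $\hat h(x)=h(\sin\alpha)\cos\alpha$ is $L$-Lipschitz in $\alpha$, since $|h(t)|\le L|t|$, and it vanishes at $\alpha=\pm\pi/2$. So the left side is at most $L\min(|\alpha-\alpha'|,\pi-|\alpha-\alpha'|)\le2L|\sin(\alpha-\alpha')|$.

(ii) \emph{If $h\prec_\epsilon\psi$ then $\cK_Sh\prec_\epsilon\cK_S\psi$.} Writing $S=\tanh X$, we have
\[ \widehat{\cK_Sf}(x)=\EE\big[\hat f(x+X)/\cosh X\big], \]
and \eqref{eq:order} is preserved by translations and by positive combinations. Parity is preserved because $S$ is symmetric.

(iii) \emph{If $h\prec_\epsilon\psi$, $\psi$ is nondecreasing on $[0,1)$ and $0<\vartheta<1$, then $h(\vartheta\,\cdot)\prec_{\vartheta\epsilon}\psi(\vartheta\,\cdot)$.} By symmetry we need only check \eqref{eq:order} for $x\ge|y|$. Define $\bar x$ by $\tanh\bar x=\vartheta\tanh x$ and let $w_x=\cosh\bar x/\cosh x$, and similarly for $y$. The transform of $f(\vartheta\,\cdot)$ at $x$ is $w_x\hat f(\bar x)$, and $\sinh\bar x=\vartheta w_x\sinh x$. Since $w_x^2=(1-\tanh^2x)/(1-\vartheta^2\tanh^2x)$ decreases in $|x|$, we have $r:=w_x/w_y\le1$. Put $\tau=\tanh\frac{x-y}2$ and $\bar\tau=\tanh\frac{\bar x-\bar y}2$. Then
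\[ \bar\tau=\vartheta\,\frac{r\sinh x-\sinh y}{r\cosh x+\cosh y}\le\vartheta\tau, \]
because the derivative of the fraction in $r$ has the sign of $\sinh(x+y)\ge0$.

Write $w_x\hat h(\bar x)-w_y\hat h(\bar y)=w_x(\hat h(\bar x)-\hat h(\bar y))-(w_y-w_x)\hat h(\bar y)$, and bound the two terms by \eqref{eq:order} and \eqref{eq:pointwise}. It remains to show that
\[ \vartheta\tau\big(w_x\hat\psi(\bar x)+w_y\hat\psi(\bar y)\big)-w_x\bar\tau\big(\hat\psi(\bar x)+\hat\psi(\bar y)\big)-(w_y-w_x)\vartheta|\tanh y|\,\hat\psi(\bar y)\ge0. \]
The coefficient of $\hat\psi(\bar x)$ is $w_x(\vartheta\tau-\bar\tau)\ge0$, and $\psi(\tanh\bar x)\ge\psi(\tanh\bar y)$. So we may assume that $\psi\equiv1$. The expression is then
\[ \vartheta\,\frac{\sinh x-\sinh y}{\cosh x\cosh y}-\vartheta\,\frac{r\sinh x-\sinh y}{\cosh x\cosh y}-\vartheta\,\frac{(1-r)|\tanh y|}{\cosh y}=\frac{\vartheta(1-r)(\tanh x-|\tanh y|)}{\cosh y}, \]
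which is nonnegative.
\end{proof}

\subsection{Linearized errors}

\begin{lem}\label{lem:linear}
For each $v$ with $|v|=k$, let $\Delta_v$ be an odd function of $Y_v$ with $\|\Delta_v\|_2\le1$. Then
\[ \EE J_v^2\le C\pi_v,\qquad\EE J_v^2\Delta_v^2\le C\pi_v,\qquad\Big\|\sum_{|v|=k}J_v\Delta_v\Big\|_2^2\le C\lambda^k. \]
\end{lem}
\begin{proof}
By Lemma \ref{lem:mobius}, for any vertex $z$ we have $\EE[J_z^2\mid Y_z]=g_z(Z_z)$, where
\[ g_z(t)=\EE[\chi_z^2(1+\beta_zt)^{-3}]. \]
By the same lemma and \eqref{eq:transfer}, $\EE\chi_z^2\le4\Theta_z\EE J_z\le4\pi_z$. Hence $g_z$ and $|g_z'|$ are at most $C\pi_z$, which gives the first two bounds.

Let $A_k<\infty$ be the supremum of $\|\sum_{|v|=k}J_v\Delta_v\|_2$ over all clades and all allowed $\Delta_v$. When we expand the square, the diagonal terms contribute at most $C\lambda^k$. Group the other terms by the last common ancestor $z$ of the two vertices. Label the children of $z$ by $1,2$, put $i=k-|z|-1$, and let
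\[ L_j=\sum_{v\in T_j,\,|v|=k}J_{j,v}\Delta_v\qquad(j=1,2). \]
Each $L_j$ is an odd function of $Y_j$, and $\|L_j\|_2\le A_i$. Condition on $Y_z$ and use \eqref{eq:dens}. The contribution of $z$ becomes twice the expectation of $\Gamma(Z_1,Z_2)L_1L_2$ with $Y_1,Y_2$ \emph{independent}, where
\[ \Gamma(s,t)=\frac{\theta_1\theta_2(1-\theta_1^2s^2)(1-\theta_2^2t^2)}{(1+\theta_1\theta_2st)^3}\,g_z(\theta_1s\oplus\theta_2t). \]
For fixed $t$ this is $C\pi_z$-Lipschitz in $s$, and only its odd part contributes to $\EE[\Gamma(Z_1,t)L_1]$. Apply \eqref{eq:transfer} and Propositions \ref{prop:odd} and \ref{prop:decay} in the clade $T_1$ to get
\[ |\EE[\Gamma(Z_1,t)L_1]|\le C\pi_z\lambda^i. \]
So $z$ contributes at most $C\pi_z\lambda^iA_i$. Summing over $z$ with Proposition \ref{prop:decay},
\[ A_k^2\le C\lambda^k\Sigma_k,\qquad\text{where }\Sigma_k=1+\sum_{i<k}A_i. \]
It follows that $\Sigma_{k+1}\le(1+C\lambda^{k/2})\Sigma_k$. Thus $\Sigma_k\le C$, and $A_k^2\le C\lambda^k$.
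\end{proof}

\subsection{Completion of the proof}\label{subsec:nonlinear}
Let $\delta=\|\theta-\theta^*\|_\infty$. Since messages are bounded, we may assume that $\delta$ is less than a small constant. Let $\Delta_v=Z_v(\theta)-Z_v(\theta^*)$, which is odd. We prove by induction on the height of the clade that $\|\Delta_\rho\|_2\le\eta$, where $\eta\le 1$ is a multiple of $\delta$ chosen below. For a single leaf there is nothing to prove.

Fix $k\ge1$. The message at $\rho$ is a function of the messages at depth $k$ (there may be none), of the parameters in the top $k$ levels, and of any leaf spins at depth less than $k$. Its first and second derivatives in the messages and parameters are bounded by $C_k$. So \eqref{eq:expand} gives
\[ \Big|\Delta_\rho-\sum_{|v|=k}D_v\Big|\le C_k\Big(\delta+\sum_{v\ne w}|\Delta_v\Delta_w|\Big),\qquad D_v=M_v(Z_v+\Delta_v)-M_v(Z_v), \]
where $v,w$ have depth $k$, and $M_v,Z_v,J_v$ are evaluated at $\theta^*$. The $|\Delta_v|$ are even, hence independent. By the inductive hypothesis, the right side has $L^2$ norm at most $C_k(\delta+\eta^2)$.

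By Lemma \ref{lem:mobius}, $|D_v|\le CJ_v|\Delta_v|$ and $|D_v-J_v\Delta_v|\le C\Delta_v^2$. For $v\ne w$, independence now gives
\[ \EE D_vD_w\le\EE J_vJ_w\Delta_v\Delta_w+C\eta^3. \]
Therefore, by Lemma \ref{lem:linear} and Proposition \ref{prop:decay},
\[ \Big\|\sum_vD_v\Big\|_2^2\le C\sum_v\EE J_v^2\Delta_v^2+\Big\|\sum_vJ_v\Delta_v\Big\|_2^2+C_k\eta^3\le C\lambda^k\eta^2+C_k\eta^3. \]
Altogether $\|\Delta_\rho\|_2\le C\lambda^{k/2}\eta+C_k(\delta+\eta^{3/2})$. Choose $k$ with $C\lambda^{k/2}\le1/3$ and put $\eta=3C_k\delta$. If $\delta$ is so small that $C_k\eta^{1/2}\le1/3$, then $\|\Delta_\rho\|_2\le\eta$. \qed

\section{Proofs of Concavity Results}\label{sec:concave}

\subsection{Posterior correlations}
We first show that the sensitivities are summable in square, with exponential tails, even when they are computed with the wrong parameters.

\begin{lem}\label{lem:exp}
There are $\delta,s>0$ and $\kappa\in(0,1)$, depending only on $a,b,q$, such that for each $\theta\in B_\delta$ and each clade, the variable $G_\rho=\sum_v\kappa^{-|v|}J_v(\theta)^2$ satisfies $\EE e^{sG_\rho}\le2$.
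\end{lem}
\begin{proof}
Let $\kappa=2^{-1/k}$, with $k$ chosen below. Define $G_v$ in the same way for the clade $T_v$. By the chain rule,
\[ G_\rho\le C_k+\sum_{|v|=k}W_vG_v,\qquad W_v=2J_v(\theta)^2. \]
By Lemma \ref{lem:mobius}, $W_v\le C\bar b^{2k}\le1$ if $k$ is large. We prove by induction on the height that $\EE e^{sG_\rho}\le1+\eta$, for a small constant $\eta\le1$.

The variables $\zeta_v=e^{sG_v}-1$, for $|v|=k$, are even and hence independent. By convexity $e^{sW_vG_v}\le1+W_v\zeta_v$. Expand the product, and use $W_v\le1$ in every term with at least two factors. This gives
\[ \EE e^{sG_\rho}\le e^{sC_k}\Big(1+\sum_{|v|=k}\EE W_v\zeta_v+C_k\eta^2\Big). \]
Now $W_v\le C\chi_v(\theta)^2$, which is a function of $Y^v$, and the density in Lemma \ref{lem:mobius} is at most $2$. So
\[ \EE W_v\zeta_v\le C\eta\,\EE\chi_v(\theta)^2\le C\eta\,\EE J_v(\theta)^2. \]
The sensitivity $J_v$ is a $C_k$-Lipschitz function of the messages at depth $k$ and the parameters above them. By Theorem \ref{thm:sens} and Lemma \ref{lem:linear}, $\EE J_v(\theta)^2\le C\pi_v+C_k\delta^2$. We conclude that
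\[ \EE e^{sG_\rho}\le e^{sC_k}\big(1+\eta\,[\,C\lambda^k+C_k\delta^2+C_k\eta\,]\big). \]
Choose $k$, and then $\delta$ and $\eta$, so that the square bracket is at most $1/2$. Finally choose $s$ so that $e^{sC_k}(1+\eta/2)\le1+\eta$.
\end{proof}

Let $V^\circ$ be the set of vertices of degree $3$. For $x,y\in V^\circ$, let $R_\theta(x,y)$ be the correlation coefficient of $\sigma_x$ and $\sigma_y$ under $\PP_\theta(\,\cdot\mid Y)$. This conditional law is a Markov field on the tree, and every function of a single spin is affine. So $R_\theta$ is multiplicative along paths.

Let $\rho$ be a neighbor of $x\in V^\circ$, and let $v\in V^\circ$ lie in the clade $T_{\rho\to x}$. Then
\begin{equation}\label{eq:RJ}
cJ_v(\theta)\le R_\theta(x,v)\le CJ_v(\theta).
\end{equation}
To see this, write $\EE_\theta[\sigma_x\mid Y]=(\theta_{\rho x}Z_\rho)\oplus S$, where $S$ comes from the other two neighbors of $x$ and $|S|\le\bar b\oplus\bar b$. Tilting the conditional law by $e^{t\sigma_v}$ replaces $Z_v$ by $Z_v\oplus\tanh t$. Differentiating at $t=0$,
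\[ \Cov_\theta(\sigma_x,\sigma_v\mid Y)=\frac{\theta_{\rho x}(1-S^2)}{(1+\theta_{\rho x}Z_\rho S)^2}\,(1-Z_v^2)\,J_v . \]
The factors in front of $J_v$ are bounded above and below, as are the conditional variances of $\sigma_x$ and $\sigma_v$. This proves \eqref{eq:RJ}.

For edges $e,f$, choose endpoints $x\in e\cap V^\circ$ and $y\in f\cap V^\circ$ as close together as possible. Put $d(e,f)=d(x,y)$ and $R_\theta(e,f)=R_\theta(x,y)$.

\begin{prop}\label{prop:forms}
Let $\delta,\kappa$ be as in Lemma \ref{lem:exp}. For $\theta\in B_\delta$ and a unit vector $u\in\RR^E$, let
\[ Q(\theta,u)=\sum_{e,f}\kappa^{-d(e,f)/4}R_\theta(e,f)|u_eu_f|. \]
Then $\EE e^{cQ(\theta,u)}\le2$ and $\EE\sum_f\big(\sum_eR_\theta(e,f)|u_e|\big)^2\le C$.
\end{prop}
\begin{proof}
Root the tree $V^\circ$ anywhere. Apply Lemma \ref{lem:kernel} with $K(x,y)=\kappa^{-d(x,y)/4}R_\theta(x,y)$, $\mu=\kappa^{1/2}$ and the vector $\bar u_x=\sum_{e\ni x}|u_e|$, which has $|\bar u|^2\le6$. By \eqref{eq:RJ}, $H_z$ is at most $1$ plus a constant times the sum of the variables $G_\rho$ of the three clades pointing to $z$. So $\EE e^{cH_z}\le2$ for every $z$. The two quantities in the statement are at most $\langle\bar u,K\bar u\rangle$ and $C|K\bar u|^2$. Since the weights $p_z$ are deterministic and have bounded sum, the first claim follows from Jensen's inequality and the second from $\EE H_z^2\le C$.
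\end{proof}

\subsection{Theorem \ref{thm:main}}
Let $\mathsf H(\theta)=\nabla^2\log p_\theta(Y)$. The function $p_\theta$ is affine in each $\theta_e$, and for distinct edges $e_1,\dots,e_j$,
\begin{equation}\label{eq:derivs}
\frac{\partial_{e_1}\cdots\partial_{e_j}p_\theta(Y)}{p_\theta(Y)}=\EE_\theta\Big[\prod_{i=1}^j\frac{\xi_{e_i}-\theta_{e_i}}{1-\theta_{e_i}^2}\Bigm|Y\Big].
\end{equation}
So all partial derivatives of $\log p_\theta(Y)$ of orders $1$, $2$ and $3$ are bounded by $C$. For $e\ne f$ we get
\[ \mathsf H_{ef}(\theta)=\frac{\Cov_\theta(\xi_e,\xi_f\mid Y)}{(1-\theta_e^2)(1-\theta_f^2)}. \]
If $x,y$ are the chosen endpoints of $e,f$, then given $Y$ the variables $\xi_e,\sigma_x,\sigma_y,\xi_f$ form a Markov chain. Hence
\begin{equation}\label{eq:HR}
|\mathsf H_{ef}(\theta)|\le CR_\theta(e,f)\qquad\text{for all }e,f.
\end{equation}
By Proposition \ref{prop:forms}, this gives the lower bound in \eqref{eq:main}. We prove the upper bound first at $\theta^*$ and then nearby.

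\emph{The Hessian at $\theta^*$.} Let $\mathsf g=\nabla\log p_\theta(Y)|_{\theta^*}$, so that $-\nabla^2\ell(\theta^*)$ is the covariance matrix of $\mathsf g$. Fix an edge $e=xy$. If $x$ has other neighbors $x_1,x_2$, put $A_i=Z_{x_i\to x}(\theta^*)$. If $x$ is a leaf, put $A_1=A_2=\sigma_x$. Define $A_1',A_2'$ in the same way at $y$. These are fixed odd functions of the leaf spins, so for every $\theta$ we have $\EE_\theta[A_i\mid\sigma_x]=\alpha_i\sigma_x$ and $\EE_\theta[A'_i\mid\sigma_y]=\alpha'_i\sigma_y$ for some coefficients $\alpha_i,\alpha_i'$. At $\theta^*$ these coefficients are at least $aq$. For $\theta$ near $\theta^*$, conditional independence gives a version of the classical four-point identity:
\[ \theta_e^2=\frac{\EE_\theta[A_1A_1']\,\EE_\theta[A_2A_2']}{\EE_\theta[A_1A_2]\,\EE_\theta[A_1'A_2']}. \]
Differentiating its logarithm at $\theta^*$ shows that $\Cov(\phi_e,\mathsf g_f)=\mathbf 1_{e=f}$, where
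\[ \phi_e=\frac{\theta_e^*}2\Big(\frac{A_1A_1'}{\EE A_1A_1'}+\frac{A_2A_2'}{\EE A_2A_2'}-\frac{A_1A_2}{\EE A_1A_2}-\frac{A_1'A_2'}{\EE A_1'A_2'}\Big). \]

The statistic $\phi_e$ is bounded by $C$ and is even, so it is a function of the independent variables $\xi_f$. We claim that changing the sign of $\xi_f$ changes it by at most $CR_{\theta^*}(e,f)$. This is clear if $f$ meets $e$. Otherwise $f$ joins a vertex $v$ to its parent $p$ in one of the clades above, say $T_{x_1\to x}$. Changing $\xi_f$ has the same effect as reversing $Y_v$. This affects only $A_1$, and by Lemma \ref{lem:mobius} and \eqref{eq:RJ} it changes $A_1$ by at most $2\max M_p'\le CJ_p\le CR_{\theta^*}(x,p)$, as claimed.

For a unit vector $u$, the Efron--Stein inequality and Proposition \ref{prop:forms} now give $\Var\langle u,\phi\rangle\le C$. Therefore
\[ 1=\Cov(\langle u,\phi\rangle,\langle u,\mathsf g\rangle)^2\le C\Var\langle u,\mathsf g\rangle, \]
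that is, $\nabla^2\ell(\theta^*)\preceq-c_0I$ for some $c_0=c_0(a,b,q)>0$.

\emph{The Hessian near $\theta^*$.} Suppose that $d(e,f)\le D$, and let $\Pi$ be the path between the chosen endpoints. Let $\partial\Pi$ be the set of edges $wz$ with $z\in\Pi$ and $w\notin\Pi$; it contains $e$ and $f$. Up to a factor which does not depend on $\theta_e$ or $\theta_f$, the probability $p_\theta(Y)$ equals
\[ \sum_{\tau\in\{\pm1\}^\Pi}\ \prod_{zz'\subset\Pi}(1+\theta_{zz'}\tau_z\tau_{z'})\prod_{wz\in\partial\Pi}\big(1+\theta_{wz}Z_{w\to z}(\theta)\tau_z\big). \]
The messages here do not depend on $\theta_e$ or $\theta_f$, and each factor is at least $1-\bar b$. So $\mathsf H_{ef}$ is a $C_D$-Lipschitz function of the parameters and messages displayed. By Theorem \ref{thm:sens}, $\EE|\mathsf H_{ef}(\theta)-\mathsf H_{ef}(\theta^*)|\le C_D\delta$ for $\theta\in B_\delta$. Each edge has at most $C_D$ edges within distance $D$. For the remaining pairs we use \eqref{eq:HR} and the bound $\EE Q\le C$. For every unit vector $u$ and all small $\delta$, this yields
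\[ \big|\langle u,(\nabla^2\ell(\theta)-\nabla^2\ell(\theta^*))u\rangle\big|\le C_D\delta+C\kappa^{D/4}\qquad(\theta\in B_\delta). \]
Choosing $D$ and then $\delta$ makes this at most $c_0/2$, which proves \eqref{eq:main}.

\emph{The converse.} For $e=xy$ let $w=Z_{x\to y}(\theta^*)Z_{y\to x}(\theta^*)$. The leaf spins on the two sides of $e$ have density $1+\theta_e^*w$ with respect to the product of their marginals, and $\mathsf H_{ee}(\theta^*)=-w^2/(1+\theta_e^*w)^2$. Let $\EE_\otimes$ denote expectation under that product, for which $w$ is symmetric. Then
\[ c\le-\partial_e^2\ell(\theta^*)=\EE_\otimes\frac{w^2}{1+\theta_e^*w}=\EE_\otimes\frac{w^2}{1-(\theta_e^*w)^2}\le\frac{\EE Z_{x\to y}(\theta^*)^2}{1-b^2}. \]
This completes the proof. \qed

\subsection{Corollary \ref{cor:KS}}
Suppose that $2a^2>1$ and let $q=2-a^{-2}$. Leaves have $q_v=1\ge q$. If both children of $v$ have $q_{v_i}\ge q$, then $r_{v_i}\ge2a^2-1$, and Lemma \ref{lem:parallel} gives $\omega(q_v)\ge(2a^2-1)/(1-a^2)=\omega(q)$. So every $(T,\theta^*)$ with $\theta^*\in[a,b]^E$ is $(a,b,q)$-reconstructible, and Theorem \ref{thm:main} applies.

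For the other direction we recall why reconstruction fails \cite{BRZ}. Let $q_j$ be the value of $q_\rho$ for the complete binary tree of height $j$ with all parameters equal to $\vartheta$. It is nonincreasing in $j$ by the Markov property. Given that the two inputs to \eqref{eq:rec} have absolute values $s,t\le\vartheta$, the mean of $Z_\rho^2$ is
\[ \frac{s^2+t^2-2s^2t^2}{1-s^2t^2}\le s^2+t^2-2(1-\vartheta^2)s^2t^2. \]
Hence $q_{j+1}\le2\vartheta^2q_j-2(1-\vartheta^2)\vartheta^4q_j^2$, and so
\begin{equation}\label{eq:qlimit}
\lim_jq_j\le\frac{(2\vartheta^2-1)^+}{2\vartheta^4(1-\vartheta^2)}.
\end{equation}
If $2a^2\le1$, take balanced trees with $\theta^*\equiv a$ and apply the converse in Theorem \ref{thm:main}. \qed

\subsection{Theorem \ref{thm:sample}}
We use Bernstein's inequality and the standard net arguments, for which see \cite[Sections 2.8 and 4.4]{Ver}. Fix the constants of Theorem \ref{thm:main}, and write $c_1$ for its concavity constant. For $\theta\in B_\delta$ and a unit vector $u$, \eqref{eq:HR} and Proposition \ref{prop:forms} give $\EE\exp(c|\langle u,\mathsf H(\theta)u\rangle|)\le2$. Hence
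\[ \PP\big(|\langle u,(\nabla^2\ell_m(\theta)-\nabla^2\ell(\theta))u\rangle|>c_1/8\big)\le2e^{-cm}. \]
Since $|E|<2n$ and third derivatives are bounded, both Hessians are $Cn^2$-Lipschitz from the sup norm to the operator norm. Take a union bound over a $\frac14$-net of the unit sphere and a $c'n^{-2}$-net of $B_\delta$, with $c'$ a small constant. There are at most $e^{Cn\log n}$ pairs. So, except with probability $2e^{Cn\log n-cm}$, the two Hessians differ by at most $c_1/2$ in operator norm everywhere on $B_\delta$. This gives the first assertion.

By \eqref{eq:derivs}, $\langle u,\mathsf g\rangle$ is a conditional expectation of $\sum_eu_e(\xi_e-\theta^*_e)/(1-\theta_e^{*2})$. Jensen's inequality and Hoeffding's lemma give $\EE e^{s\langle u,\mathsf g\rangle}\le e^{Cs^2}$ for all real $s$. Using the net of the sphere again, $|\nabla\ell_m(\theta^*)|\le C\sqrt{(n+t)/m}$ with probability at least $1-\frac12e^{-t}$. The second assertion now follows from
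\[ 0\le\ell_m(\hat\theta)-\ell_m(\theta^*)\le|\nabla\ell_m(\theta^*)|\,|\hat\theta-\theta^*|-\tfrac{c_1}4|\hat\theta-\theta^*|^2. \]
This completes the proof. \qed

\section{Balanced trees and Optimality of Theorem \ref{thm:sample}}\label{sec:lower}

To prove Theorem \ref{thm:lower}, we choose the parameters of the leaf edges so that every sample feels a small positive field in one clade and a small negative field in its sibling. The recursion amplifies these fields until the two messages reach opposite fixed points, where they cancel.

Let $\vartheta\in(1/\sqrt2,3/4]$ and $F(x)=\arctanh(\vartheta\tanh x)$. In this section, constants are uniform in $\vartheta$ unless we say otherwise. The function $F$ is odd, increasing, $\vartheta$-Lipschitz, and concave on $[0,\infty)$. The equation $2F(x)=x$ has a unique positive solution $x_*$, given by $\tanh x_*=\sqrt{2\vartheta-1}/\vartheta$. It satisfies $x_*\ge1$ and $F'(x_*)=(1-\vartheta)/(2\vartheta)<1/4$.

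We may decrease $\delta$, so assume that $\delta\le1/8$. For a leaf $l$ let $W_l=\sum_{i=1}^m\sigma_l^{(i)}$, and put $r=\delta/(8\sqrt{m\log n})$. By Hoeffding's inequality, the event $\mathcal E$ that $|rW_l|\le\delta/4$ for all $l$ has probability tending to $1$. Let $\tilde\theta_l$ be $\vartheta+r(W_l-\sigma_l^{(1)})$, truncated to $[\vartheta-\delta/2,\vartheta+\delta/2]$. This is independent of the first sample, and on $\mathcal E$
\[ (\vartheta+rW_l)\sigma_l^{(1)}=\tilde\theta_l\sigma_l^{(1)}+r . \]
Run \eqref{eq:rec} with parameter $\vartheta$ on the inner edges, once from the inputs $S_l=\tilde\theta_l\sigma^{(1)}_l+r$ and once from $S_l=\tilde\theta_l\sigma^{(1)}_l$. Write the resulting messages at an inner vertex $v$ as $\tanh X_v$ and $\tanh\tilde X_v$. Above height $1$, both satisfy the recursion $X_v=F(X_{v_1})+F(X_{v_2})$. We have $\tilde X_v<X_v$, and both lie in $[-B,B]$, where $B=2\arctanh(7/8)\ge x_*$. Their joint law depends only on the height $j$ of $v$, so we also write $X_j,\tilde X_j$.

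Let $\eta>0$ be a small number, to be chosen in terms of $\varepsilon$ alone. Apply \eqref{eq:qlimit}, and Theorem \ref{thm:sens} conditionally on the other samples. These allow us to fix $\vartheta$ close to $1/\sqrt2$, and then $j_0$, so that for all small enough $\delta$
\begin{equation}\label{eq:small}
\|\tilde X_j\|_2\le\eta\qquad\text{for }j\ge j_0.
\end{equation}

Let $v\ne w$ have the same height. The vectors $(\sigma_v^{(i)})_i$ and $(\sigma_w^{(i)})_i$ are uniform on $\{\pm1\}^m$, with coordinatewise correlation $\varrho=\vartheta^{d(v,w)}\le9/16$. Given these vectors, $X_v$ and $X_w$ are independent, and the law of each depends only on its own vector. For functions $f,g$ of two such vectors, one has
\begin{equation}\label{eq:hyper}
\Cov(f,g)\le\varrho\|f\|_2\|g\|_2,\qquad\EE fg\le\|f\|_{1+\varrho}\|g\|_{1+\varrho}.
\end{equation}
The first bound follows from the Fourier expansion, and the second is the two-function form of the Bonami--Beckner inequality; see \cite[Chapters 2 and 10]{OD}.

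\subsection{Stability of the fixed point}\label{subsec:stable}
Let $U_j=\EE|X_j-x_*|$. We show that there are absolute constants $K,u_0>0$ such that
\begin{equation}\label{eq:contract}
U_j\le u_0\quad\Longrightarrow\quad U_{j+K}\le U_j/2.
\end{equation}
Consider $K$ levels of the recursion. If all inputs equal $x_*$ except for one, which equals $x$, then the output is the $K$-th iterate at $x$ of the map $x\mapsto F(x)+x_*/2$. This map is a $\frac34$-contraction, and its derivative at its fixed point $x_*$ is less than $1/4$. So for $|x|\le B$ the output differs from $x_*$ by at most
\[ |x-x_*|\prod_{i<K}\big(\tfrac14+C(\tfrac34)^i\big)\le C4^{-K}|x-x_*|. \]
Since $1+\varrho\le8/5$, \eqref{eq:hyper} gives $\EE[|X_v-x_*||X_w-x_*|]\le CU_j^{5/4}$ for distinct $v,w$ of height $j$. By \eqref{eq:expand},
\[ U_{j+K}\le C2^{-K}U_j+C_KU_j^{5/4}, \]
and \eqref{eq:contract} follows.

\subsection{Growth of the field}
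Let $D_v=X_v-\tilde X_v$, so that $D_1\ge2r$ and $D_h\le2B$. We have $F'(x)\ge\vartheta/\cosh^2x\ge\vartheta e^{-x^2}$. The mean value theorem and the inequality of arithmetic and geometric means give
\[ \EE\log D_{j+1}\ge\EE\log D_j+\log(2\vartheta)-\EE[X_j^2+\tilde X_j^2]. \]
Here $2\vartheta\ge\sqrt2$, while $\log(1/r)\le(1-\varepsilon)\frac h2\log2+o(h)$. Summing over $j$, for large $h$ we get
\[ \sum_{1\le j<h}\EE[X_j^2+\tilde X_j^2]\ge\varepsilon h/3. \]
Since $X_j>\tilde X_j$, we have $X_j^2\le BX_j^++\tilde X_j^2$. Take $\eta^2\le\varepsilon/48$. By \eqref{eq:small}, for large $h$ there is a height $j\in[j_0,h-\sqrt h]$ with $\EE X_j^+\ge\varepsilon/(5B)$. Fix this $j$. With $c_1=\varepsilon/(10B^2)$, we then have
\[ \EE\min(X_j^+,x_*)\ge2c_1. \]

Choose $K_2=K_2(\varepsilon)$ so that the $K_2$-th iterate of $2F$ maps $[c_1,B]$ to within $u_0/3$ of $x_*$. For a vertex $w$ of height $j+K_1$, let $A_w$ be the average of $\min(X_v^+,x_*)$ over its descendants $v$ of height $j$. By \eqref{eq:hyper}, $\Var A_w\to0$ as $K_1\to\infty$, uniformly in the other parameters. So we may choose $K_1=K_1(\varepsilon)$ such that, with probability at least $1-u_0/(3B)$, we have $A_w\ge c_1$ for all $2^{K_2}$ vertices $w$ below a given vertex of height $j+K_1+K_2$.

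Replace each input $X_v$ of height $j$ by $X_v^+$. By \eqref{eq:small}, this changes the output at height $j+K_1+K_2$ by at most $2^{K_1+K_2}\eta$ in $L^1$. Since $F(x)\ge x/2$ on $[0,x_*]$, the new value at each $w$ lies in $[A_w,B]$. By monotonicity, on the event above the new output is within $u_0/3$ of $x_*$. Therefore
\[ U_{j+K_1+K_2}\le\tfrac23u_0+2^{K_1+K_2}\eta\le u_0, \]
provided that $\eta$ was chosen small enough in terms of $\varepsilon$.

\subsection{Proof of Theorem \ref{thm:lower}}
Since $j\le h-\sqrt h$, iterating \eqref{eq:contract} produces a deterministic height $j'<h$ with $U_{j'}\to0$ as $h\to\infty$. Let $z$ be a vertex of height $j'+1$, with children $z_1,z_2$, and let $e$ be its third edge. Define $\theta$ to be $\vartheta+rW_l$ on the leaf edges below $z_1$, $\vartheta-rW_l$ on those below $z_2$, and $\vartheta$ elsewhere. On $\mathcal E$ we have $\theta\in B_\delta$.

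For the first sample, $Z_{z_1}(\theta)\to\tanh x_*$ in probability. Reversing all spins in all samples shows that $Z_{z_2}(\theta)\to-\tanh x_*$. Hence $Z_z(\theta)\to0$ in probability. The construction is symmetric in the samples, so the messages $Z_z^{(i)}(\theta)$ of the $m$ samples have the same law. On $\mathcal E$,
\[ 0\le-\partial_e^2\ell_m(\theta)\le\frac1{(1-\vartheta)^2}\cdot\frac1m\sum_{i=1}^mZ_z^{(i)}(\theta)^2, \]
and the right side tends to $0$ in probability. Thus $\nabla^2\ell_m(\theta)\preceq-cI$ fails with probability tending to $1$. \qed

\section{Comparison with related work}\label{sec:compare}

The closest results are those of Clancy, Lyu and Roch \cite{CLR1,CLR2}, and we follow them in passing from the insensitivity of messages to the Hessian of $\ell$, and from there to $\ell_m$. They show that for short edges the expected Hessian is diagonally dominant. We instead bound the Fisher information from below using the statistics $\phi_e$, and control the off-diagonal entries through sums of squares. The resulting statements compare as follows.
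\begin{enumerate}
\item Theorem \ref{thm:main} replaces the assumption of sufficiently short edges by a condition which is also necessary.
\item Theorem \ref{thm:sample} needs $O(n\log n)$ samples for every tree. The bound in \cite{CLR2} is exponential in the diameter, so it is polynomial in $n$ for balanced trees and exponential in $n$ in the worst case.
\item The results of \cite{CLR1,CLR2} give the order of the constants as the edges become short, and their box allows each flip probability to be wrong by a fixed factor. We do not track the dependence on $a,b,q$, so those features do not follow from our results.
\end{enumerate}
Theorem \ref{thm:lower} concerns parameters near the threshold, and does not address the logarithmic bound suggested in \cite{CLR1} for short edges.

Other methods for phylogenetic inference are known to work up to the Kesten--Stigum threshold. Mossel, Roch and Sly \cite{MRS} reconstruct hidden states from inexact parameters using linear estimators. Roch and Sly \cite{RS} determine the sample complexity of the global maximum likelihood estimator for discretized branch lengths. Neither paper concerns the curvature of the likelihood.

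The stability of \eqref{eq:rec} has also been studied for its role in community detection. Mossel, Neeman and Sly \cite{MNS} showed that noise at the leaves of a regular or Poisson tree is forgotten when the signal is strong enough, and Yu and Polyanskiy \cite{YP} proved that the nontrivial distributional fixed point is unique whenever it exists. The latter proof compares channels, and so applies to messages which are true posterior means. Messages computed with the wrong parameters are not of this kind, which is why we need Proposition \ref{prop:odd}. Hopkins and Li \cite{HL} allow adversarial changes at the leaves, again for a strong enough signal.

\end{document}
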